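\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{app}[thm]{Application}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof:} \hspace{.2cm}}
\newcommand{\pfbox}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf Closed forms and sharp bounds for the\\[3pt]
factorization of formal exponentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g=\g^-\oplus\g^+$ be a vector space decomposition of a Lie algebra in
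characteristic zero, with projections $\pi^\pm$. Barron, Huang and Lepowsky
proved by recursion that formal exponentials factor uniquely along it, and
asked for closed forms of the resulting factorization and uniformization
series. We give such closed forms for any finite number of arbitrary summands,
and for two summands we find the exact denominator of every homogeneous term.
For Banach Lie algebras we remove the formal variables and determine the exact
radius, in terms of a bound on $\|\pi^+\|$, within which every exponential
factors. In particular, $e^h$ factors if
$(\|\pi^+\|+\frac12)\|h\|\le 0.8865\ldots$, and this constant is best possible.
Finally, for a class of $\Z$-graded Lie algebras that includes loop algebras and
the Witt algebra, we prove that the factors can be written with at most $d$
nested projections if and only if the Lie algebra is solvable of derived length
at most $d+1$. This holds even if arbitrary multidifferential operators are
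allowed. Hence no formula with boundedly many nested projections exists for
matrix Birkhoff factorization or for the Virasoro uniformization series.
\end{abstract}

\section{Introduction}

The Campbell-Baker-Hausdorff series $C(a,b)=\log(e^ae^b)$ writes a product of
exponentials as a single exponential. The factorization theorem of Barron, Huang
and Lepowsky \cite[Theorem 3.1]{BHL} reverses this operation. If a Lie algebra
$\g$ is the direct sum of subspaces $\g^-$ and $\g^+$, then for
$a\in s\g^-[[s,t]]$ and $b\in t\g^+[[s,t]]$ there are unique
$F^\pm,G^\pm\in(s,t)\g^\pm[[s,t]]$ with
\begin{equation}\label{FG}
e^{a+b}=e^{F^-}e^{F^+},\qquad e^be^a=e^{G^-}e^{G^+}.
\end{equation}
These elements are universal series in $a$, $b$, brackets and the projections
$\pi^\pm$, called the canonical factorization series and the formal algebraic
uniformization series. In \cite{BHL} they are constructed recursively and
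computed through degree two. Problems 3.2, 3.7 and 3.14 of that paper ask for
closed forms, and point to the classical formula (\ref{hausdorff}) below as a
model.

Ebrahimi-Fard, Guo and Manchon \cite{EGM} extended the theorem to complete
filtered algebras and arbitrary filtration-preserving operators. They solved the
recursion in special cases, such as that of a multiplicative projection, and
restated the general question as their Problem 19. For Rota-Baxter operators,
which for projections means that both summands are subalgebras, the solution is
the post-Lie Magnus expansion \cite{AEM}, whose coefficients are computed in
\cite{MQ}. We know of no earlier closed form for general subspaces.

In this paper we solve the three problems. Theorem \ref{closed} gives a single
series
\[
Z(h,z)=\exp\Bigl(Z_1\frac{\partial}{\partial z}\Bigr)(z),
\]
with $Z_1$ explicit, such that $F^\pm=\pi^\pm Z(a+b,0)$ and
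$G^\pm=\pi^\pm Z(b,a)$. Its proof adapts Hausdorff's argument. Theorem
\ref{trees} gives a second closed form, with every coefficient an explicit
product, by combining a recursion of \cite{EGM} with Goldberg's formula
\cite{G}. Both proofs are short. Most of the paper concerns the limits of such
formulas.

The first limit is arithmetic. We show that the degree $n$ part of $F^\pm$ has
denominator exactly
\begin{equation}\label{mu}
\mu_n=\prod_{p\ \mathrm{prime}}p^{\lfloor (n-1)/(p-1)\rfloor},
\end{equation}
and that of $G^\pm$ has denominator exactly $\mu_{n-1}$ (Theorem \ref{denom}).
The corresponding question for $C(a,b)$ was settled by Hofst\"atter \cite{H}.

The second limit is analytic. In a Banach Lie algebra the inverse function
theorem factors $e^h$ for small $h$. Theorem \ref{radius} gives the largest
radius $R(K)$ that works whenever $\|\pi^+\|\le K$. Up to and including this
radius our series converge, and beyond it there may be no factorization at all.
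The radius is defined by a scalar inequality, and it satisfies
\[
\frac{\kappa}{K+\frac12}\le R(K)\le\frac{\kappa}{K},\qquad \kappa=0.8865\ldots.
\]
We use the universal norm on free Lie algebras studied by Lakos \cite{L} and an
estimate of M\'erigot (see \cite{B}). We do not have an elementary expression
for $R(K)$ itself.

The third limit concerns the meaning of ``closed form.'' The special solutions
in \cite{EGM} apply the projections finitely many times, as does the Cauchy
integral formula for scalar Wiener-Hopf factorization. One would like a formula
of this kind at least for the $\Z$-graded Lie algebras that motivate \cite{BHL}.
Theorem \ref{galois} shows that for loop algebras, the Witt algebra and similar
algebras, such a formula exists exactly when the Lie algebra is solvable, and it
gives the least possible number of nested projections. The positive half is a
version of Fer's iteration \cite{F}. For the negative half we take repeated
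differences across the walls on which a sum of degrees vanishes. The
factorization attached to a wall is familiar from the work of Kontsevich and
Soibelman \cite{KS}, and the relation between such differences and Lie brackets
is developed by Liu, Norledge and Ocneanu \cite{LNO}. As far as we know, their
use to bound the number of projections is new.

Section 2 collects what we need about $C(a,b)$. Section 3 contains the closed
forms and their denominators, Section 4 the analytic results, and Section 5 the
solvability criterion, with applications to affine Lie algebras and the Virasoro
algebra.

\section{The Campbell-Baker-Hausdorff formula}

We work over a field $\F$ of characteristic zero; a reference for this section
is \cite{R}. Put
\[
\phi(u)=\frac{e^u-1}{u},\qquad
\beta(u)=\frac{u}{e^u-1}=\sum_{i\ge0}\frac{B_i}{i!}u^i ,
\]
and let $H_{i,j}(a,b)$ be the part of $C(a,b)$ of degree $i$ in $a$ and $j$ in
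$b$. Hausdorff's formula is
\begin{equation}\label{hausdorff}
C(a,b)=\exp\Bigl(H_1\frac{\partial}{\partial b}\Bigr)(b),\qquad
H_1=\beta(\ad b)a .
\end{equation}
The part of $C(a,b)$ linear in $a$ is $H_1$, and the part linear in $b$ is
$\beta(-\ad a)b$. For a continuous derivation $D$ we have
\begin{equation}\label{dexp}
D(e^u)=\bigl(\phi(\ad u)Du\bigr)e^u,\quad\mbox{and hence}\quad
\frac{d}{d\tau}C(\tau a,b)=\beta\bigl(\ad C(\tau a,b)\bigr)a .
\end{equation}

Let $w=u_{i_1}^{s_1}\cdots u_{i_m}^{s_m}$ be a monomial in noncommuting letters
$u_1<\dots<u_N$, with adjacent indices distinct. Suppose that the sequence
$i_1,\dots,i_m$ has $d$ descents and $r$ rises. Goldberg's formula for the
coefficient of $w$ in $\log(e^{u_1}\cdots e^{u_N})$ is
\begin{equation}\label{goldberg}
\gamma(w)=\int_{-1}^0\tau^d(1+\tau)^r\,
\Gamma_{s_1}(\tau)\cdots\Gamma_{s_m}(\tau)\,d\tau ,
\end{equation}
where $\Gamma_s(\tau)=\frac1{s!}\sum_{q=1}^s q!\,S(s,q)\tau^{q-1}$ and the
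$S(s,q)$ are the Stirling numbers of the second kind. Indeed,
$\log(1+X)=\int_{-1}^0\sum_{q\ge1}\tau^{q-1}X^q\,d\tau$, and the integrand cuts
$w$ into nondecreasing pieces with weight $\tau$ for each cut. A descent must be
cut, a rise may be cut, and a run of $s$ equal letters contributes $\Gamma_s$.

Write $|w|$ for the length of $w$ and $[w]$ for its right-normed bracket. By the
Dynkin-Specht-Wever theorem, a Lie series $\sum\lambda_ww$ equals
$\sum\lambda_w[w]/|w|$.

\begin{lemma}\label{integral}
The degree $m$ part of $\mu_m\log(e^{u_1}\cdots e^{u_N})$ is an integer
combination of Lie monomials.
\end{lemma}

\pf Each coefficient is a sum of terms $\pm1/(q\,j_1!\cdots j_l!)$ with
$j_i\ge1$, $\sum j_i=m$ and $l\ge q$. Since $v_p(j!)\le(j-1)/(p-1)$ for $j\ge1$,
the denominator has $p$-adic valuation at most
$((q-1)+(m-l))/(p-1)\le(m-1)/(p-1)$. A Lie polynomial with integer coefficients
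is an integer combination of Lie monomials, because the Lyndon basis is
unitriangular with respect to monomials \cite[Chapter 5]{R}. \pfbox

\section{Closed forms for factorization and formal algebraic uniformization}

A Lie algebra $\n$ is {\it complete} if it has a filtration
$\n=\n_1\supset\n_2\supset\cdots$ with $[\n_i,\n_j]\subset\n_{i+j}$ and
$\n=\varprojlim\n/\n_i$. The symbols $e^u$, $u\in\n$, then form a group with
product given by $C$. Let $\pi_1,\dots,\pi_k$ be filtration-preserving linear
operators on $\n$ whose sum is the identity, and put
\[
E(z)=e^{\pi_1z}\cdots e^{\pi_kz}.
\]
Since $\log E(z)$ is $z$ plus a series of brackets, induction on the filtration
shows that every element of the group is $E(z)$ for exactly one $z$. This is the
argument of \cite{BHL} and \cite{EGM}. The setting of (\ref{FG}) is
$\n=(s,t)\g[[s,t]]$ with $(\pi_1,\pi_2)=(\pi^-,\pi^+)$.

A {\it word} is an expression formed from given letters by brackets and the
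operators $\pi_i$. Its {\it degree} is the number of occurrences of letters. Its
{\it depth} is the largest number of operators $\pi_i$ applied to a single
occurrence. For a series of words $S$ in $h$ and $z$, let
$S\frac{\partial}{\partial z}$ be the derivation that sends a word to the sum of
the results of replacing one occurrence of $z$ by $S$.

\begin{thm}[Closed Form]\label{closed}
Put
\[
J(z)=\sum_{i=1}^k e^{\ad\pi_1z}\cdots e^{\ad\pi_{i-1}z}\,\phi(\ad\pi_iz)\,\pi_i,
\qquad Z_1=\sum_{m\ge0}\bigl(1-J(z)\bigr)^m(h),
\]
and
\begin{equation}\label{Z}
Z(h,z)=\exp\Bigl(Z_1\frac{\partial}{\partial z}\Bigr)(z).
\end{equation}
Then $e^hE(z)=E(Z(h,z))$ for all $h,z\in\n$.
\end{thm}

\pf It suffices to work in the free Lie algebra on $h,z$ with $k$ linear
operators summing to the identity, completed with respect to degree, and in its
completed enveloping algebra. The operator $1-J(z)$ raises degree, so $Z_1$ is
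well defined and $J(z)Z_1=h$. The derivation $D=Z_1\frac{\partial}{\partial z}$
kills $h$ and commutes with each $\pi_i$. It raises the degree in $h$ by one and
does not lower the total degree. Hence $\exp D$ is a continuous automorphism
commuting with the $\pi_i$. By (\ref{dexp}) and the Leibniz rule,
\[
D(E(z))=\bigl(J(z)Dz\bigr)E(z)=hE(z).
\]
Thus $D^m(E(z))=h^mE(z)$ for all $m$, and
$e^hE(z)=(\exp D)(E(z))=E((\exp D)z)$. \pfbox

For $k=1$ we have $Z_1=\beta(\ad z)h$, so that (\ref{Z}) is (\ref{hausdorff}).
For complementary projections we have $E(0)=1$ and $E(a)=e^a$ when $\pi^+a=0$.
This gives the solution of Problems 3.2, 3.7 and 3.14 of \cite{BHL}:

\begin{cor}\label{solution}
With $J(z)=\phi(\ad\pi^-z)\pi^-+e^{\ad\pi^-z}\phi(\ad\pi^+z)\pi^+$, the series in
(\ref{FG}) are
\[
F^\pm=\pi^\pm Z(a+b,0),\qquad G^\pm=\pi^\pm Z(b,a).
\]
\end{cor}

We next make the coefficients explicit. Consider the ordered alphabet
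\[
h_1<\dots<h_l<c_k<\dots<c_2 .
\]
A {\it tree} $T$ is defined inductively. It consists of a nonempty monomial $w$,
other than a single letter $c_i$, together with a tree attached to each
occurrence of a letter $c_i$ in $w$. The {\it vertices} of $T$ are $w$ and the
vertices of the attached trees. The word $[T]$ is obtained from $[w]$ by
replacing each occurrence of $c_i$ by $\pi_i[T']$, where $T'$ is the tree
attached there. A vertex with fewer than two attached trees contains a letter
$h_j$, so only finitely many trees have a given degree. Let $c(w)$ be the number
of occurrences of $c_2,\dots,c_k$ in $w$.

\begin{thm}\label{trees}
For $h_1,\dots,h_l\in\n$, the solution of $e^{h_1}\cdots e^{h_l}=E(z)$ is
\[
z=\sum_T\Biggl(\,\prod_{w\ \mathrm{a\ vertex\ of}\ T}
\frac{(-1)^{c(w)}\gamma(w)}{|w|}\Biggr)[T],
\]
with $\gamma$ given by (\ref{goldberg}). In particular, $F^-+F^+$ is the case
$l=1$, $h_1=a+b$, and $G^-+G^+$ is the case $(h_1,h_2)=(b,a)$.
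\end{thm}

\pf As in \cite[Lemma 6]{EGM}, we move all factors but the first to the other
side. With $c_i=\pi_iz$ the equation becomes
\[
z=c_2+\dots+c_k+\log\bigl(e^{h_1}\cdots e^{h_l}e^{-c_k}\cdots e^{-c_2}\bigr)
=\sum_w\frac{(-1)^{c(w)}\gamma(w)}{|w|}[w],
\]
where $w$ runs over the nonempty monomials other than $c_2,\dots,c_k$. The sum
over trees satisfies this equation by the definition of a tree, and the solution
is unique. \pfbox

From now on there are two complementary projections $\pi^\pm$, and
$\pi^+a=\pi^-b=0$. Let $F_n^\pm$ and $G_n^\pm$ be the parts of degree $n$ in
$a,b$. The next theorem concerns identities valid for all Lie algebras and all
decompositions.

\begin{thm}\label{denom}
Let $n\ge2$.

(a) The least positive integer $N$ such that $NF_n^\pm$ is an integer
combination of words in $a,b$ is $\mu_n$. For $G_n^\pm$ it is $\mu_{n-1}$.

(b) Each of $F_n^\pm$ and $G_n^\pm$ is a linear combination of words of depth at
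most $n-1$, but not of words of depth at most $n-2$.
\end{thm}

\pf Let $g=e^{a+b}$ in the case of $F$ and $g=e^be^a$ in the case of $G$. The
Lie series
\[
\Lambda(a,b,c)=\log(g\,e^{-b-c})-a+c
\]
has no linear terms. If $g=e^xe^{b+c}$ is the factorization, then
$x=a-c+\Lambda$, so
\begin{equation}\label{Lambda}
c=\pi^+\Lambda(a,b,c),\qquad x=a+\pi^-\Lambda(a,b,c).
\end{equation}
The degree $n$ part $c_n$ of $c$ is therefore determined by $c_2,\dots,c_{n-1}$,
and the upper bound in (b) follows by induction.

Consider a Lie monomial of length $m$ in $\Lambda$ whose $q$ letters $c$ are
replaced by $c_{n_1},\dots,c_{n_q}$. Its degree $n$ satisfies
\[
n-1=(m-1)+\sum_i(n_i-1).
\]
Hence $\mu_m\prod\mu_{n_i}$ divides $\mu_n$, and if $q\ge1$ then
$\mu_m\prod\mu_{n_i-1}$ divides $\mu_{n-1}$. For $G$, the part with $q=0$ is
$(\ad b)^{n-1}a/(n-1)!$, and $(n-1)!$ divides $\mu_{n-1}$. Lemma \ref{integral}
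and induction give the upper bounds in (a).

For the lower bounds, let $\mathcal A$ be the free associative algebra without
unit on the following letters: $a$, $b$, and a new letter $\langle w\rangle$ for
each monomial $w$ of length at least two in letters already introduced. Give
$\langle w\rangle$ the degree of $w$. Define a projection $\pi^+$ that kills
$a$, fixes the other letters, and sends each monomial $w$ of length at least two
to $\langle w\rangle$. A word of depth $d$ evaluates in $\mathcal A$ to an
integer combination of monomials with at most $d$ nested angle brackets.

By (\ref{Lambda}), the coefficient of $\langle w\rangle$ in $c$ is the
coefficient of $w$ in $\Lambda(a,b,c)$, and its coefficient in $x$ is the
negative of this. Now regard $a,b,c$ as free letters, and recall that the part
of $C(a,b)$ linear in $b$ is $\beta(-\ad a)b$. For $i\ge1$, the coefficient of
$ca^i$ in $\Lambda$ is then $-B_i/i!$. For $F$ the coefficient of $ba^i$ is also
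$-B_i/i!$, and for $G$ the coefficient of $ba$ is $1$. Consequently the letter
\[
\bigl\langle\cdots\langle\langle ba^{i_1}\rangle a^{i_2}\rangle\cdots
a^{i_q}\bigr\rangle,\qquad i_1+\dots+i_q=n-1,
\]
has coefficient $\pm\prod_{\nu\ge1}B_{i_\nu}/i_\nu!$ in $F_n^\pm$. If $i_1=1$,
it has coefficient $\pm\prod_{\nu\ge2}B_{i_\nu}/i_\nu!$ in $G_n^\pm$.

Taking all $i_\nu=1$ proves (b). By the von Staudt-Clausen theorem,
$B_{p-1}/(p-1)!$ has $p$-adic valuation $-1$. Take as many as possible of the
$i_\nu$ occurring in the product equal to $p-1$, and the others equal to $1$.
The valuation is then $-\lfloor(n-1)/(p-1)\rfloor$ for $F$ and
$-\lfloor(n-2)/(p-1)\rfloor$ for $G$. This proves (a). \pfbox

\section{Factorization without formal variables}

In this section $\g$ is a real or complex Banach Lie algebra with
$\|[u,v]\|\le\|u\|\|v\|$, and $\g=\g^-\oplus\g^+$ is a decomposition into closed
subspaces. We write $F_n^\pm(h)$ for $F_n^\pm(\pi^-h,\pi^+h)$. Since $\g$ need
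not be the Lie algebra of a group, we take $e^h=e^xe^y$ to mean that
$\exp\rho(h)=\exp\rho(x)\exp\rho(y)$ for every continuous homomorphism $\rho$
from $\g$ to the Lie algebra of a Banach Lie group.

Following \cite{L}, give a free Lie algebra the norm
$\|u\|=\min\sum|\lambda_i|$, the minimum being taken over all expressions
$u=\sum\lambda_iu_i$ with Lie monomials $u_i$. This norm satisfies
$\|[u,v]\|\le\|u\|\|v\|$ and is additive over multihomogeneous components. Put
\[
M(r,v)=\sum_{i\ge1,\,j\ge0}\|H_{i,j}\|\,r^iv^j
=r+\frac{rv}2+\frac{r^2v+rv^2}{12}+\frac{r^2v^2}{24}+\cdots.
\]
Every nonzero Lie monomial of bidegree $(1,j)$ is $\pm(\ad b)^ja$. So the
coefficient of $r$ in $M$ is
\[
\tilde\beta(v)=\sum_{j\ge0}\frac{|B_j|}{j!}v^j=2+\frac v2-\frac v2\cot\frac v2
\qquad(0<v<2\pi),
\]
and the series diverges for $v\ge2\pi$. Differentiation shows that
$v/\tilde\beta(v)$ is largest at $v=2\xi$, where $\xi=1.3915\ldots$ is the
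positive root of $\xi=\sqrt2\sin\xi$. The maximum is
\[
\kappa=\frac{2\xi}{2+\xi-\xi\cot\xi}=0.8865\ldots.
\]
For $K\ge1$, let $\eta(r)=\sum_{n\ge1}\eta_nr^n$ be the formal solution of
$\eta=KM(r,\eta)$, and let
\[
R(K)=\sup\{\,r>0 : KM(r,v)\le v\mbox{ for some }v>0\,\}.
\]

\begin{thm}[Sharp Analytic Factorization]\label{radius}
Let $K\ge1$.

(a) If $\|\pi^+\|\le K$, then $\|F_n^+(h)\|\le\eta_n\|h\|^n$. If also
$\|h\|\le R(K)$, then the series $F^\pm(h)$ converge absolutely and
$e^h=e^{F^-(h)}e^{F^+(h)}$.

(b) There are a Banach Lie algebra $\g=\g^-\oplus\g^+$ with $\|\pi^+\|\le K$ and
a unit vector $h_0\in\g$ such that $\|F_n^+(h_0)\|=\eta_n$ for all $n$. For
$r>R(K)$, the equation $e^{rh_0}=e^xe^y$ has no solution with $x\in\g^-$ and
$y\in\g^+$.

(c) We have $\kappa/(K+\frac12)\le R(K)\le\kappa/K$.
\end{thm}

\pf We first show that, for $r>0$,
\begin{equation}\label{finite}
\eta(r)<\infty\iff KM(r,v)\le v\mbox{ for some }v>0\iff r\le R(K).
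\end{equation}
If $\eta(r)<\infty$, take $v=\eta(r)$. Conversely, the series $\eta^{(0)}=0$,
$\eta^{(i+1)}=KM(r,\eta^{(i)})$ increase coefficientwise to $\eta$, and if
$KM(r,v)\le v$ then their values at $r$ are at most $v$. That inequality also
implies $Kr\tilde\beta(v)\le v$, so $Kr\le v<2\pi$ and $r\le\kappa/K$. This
gives the upper bound in (c). By compactness and Fatou's lemma the supremum
defining $R(K)$ is attained, and (\ref{finite}) follows.

(a) Let $e^{\tau h}=e^xe^y$ be the factorization in $\tau\g[[\tau]]$, and put
$z=x+y$. Since $x=C(\tau h,-y)$, we have
\begin{equation}\label{fixed}
z=\sum_{i\ge1,\,j\ge0}H_{i,j}(\tau h,-y),\qquad y=\pi^+z.
\end{equation}
By induction on $n$, the coefficients of $\tau^n$ in $z$ and $y$ have norms at
most $\eta_n\|h\|^n/K$ and $\eta_n\|h\|^n$. If $\|h\|\le R(K)$, both series
converge absolutely for $|\tau|\le1$. Given $\rho$, the curves
$\exp\rho(x(\tau))\exp\rho(y(\tau))$ and $\exp\rho(\tau h)$ are analytic on
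$(-1,1)$ and continuous on $[0,1]$. They agree near $0$, where the group law is
given by $C$. Hence they agree at $\tau=1$.

(b) Let $\mathfrak f$ be the norm completion of the free Lie algebra on $a,c$.
It is the $\ell^1$-sum of its bihomogeneous components. Applying the Hahn-Banach
theorem to each component, we obtain a linear functional $\lambda$ of norm at
most $K$ with
\[
\lambda(c)=1,\qquad\lambda\bigl(H_{i,j}(a,-c)\bigr)=K\|H_{i,j}\|\quad(i\ge1).
\]
Let $\g$ consist of the series $\sum_{n\ge1}u_nt^n$ with $u_n\in\mathfrak f$ and
finite norm $\sum\|u_n\|$. The formula $\pi^+(ut^n)=\lambda(u)ct^n$ defines a
projection of norm at most $K$. For $h=h_0=at$, the series $y=\eta(\tau t)c$
solves (\ref{fixed}). Thus $F_n^+(h_0)=\eta_nct^n$.

Suppose that $e^{rh_0}=e^xe^y$ with $x\in\g^-$ and $y\in\g^+$. The quotient of
$\g$ by the terms of degree greater than $N$ in $t$ is nilpotent, so it is a
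Banach Lie group under $C$. The projections descend to it, and factorization in
it is unique. Letting $N$ vary gives $y=\eta(rt)c$. Hence
$\eta(r)=\|y\|<\infty$, and $r\le R(K)$.

(c) It remains to prove the lower bound. We begin with M\'erigot's estimate. Put
$\Theta(r,v)=v+M(r,v)$. Taking norms of bihomogeneous components in (\ref{dexp})
gives $\partial\Theta/\partial r\le\tilde\beta(\Theta)$ coefficientwise. The
same inequality holds for each truncation of $\Theta$ by total degree.
Integrating it for the truncations, we find that for $0<v<v'<2\pi$,
\[
r\le\int_v^{v'}\frac{dw}{\tilde\beta(w)}\quad\mbox{implies}\quad
\Theta(r,v)\le v'.
\]
Take $v=2\xi K/(K+\frac12)$ and $v'=v+v/K$. The conclusion then reads
$KM(r,v)\le v$, so $R(K)$ is at least the integral. The interval $[v,v']$ has
midpoint $2\xi$ and length $2\xi/(K+\frac12)$, and it lies in $[1.8,4]$. If
$1/\tilde\beta$ is convex on $[1.8,4]$, the integral is at least
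$\kappa/(K+\frac12)$ by Jensen's inequality.

To check convexity, put $f(\theta)=\tilde\beta(2\theta)$ and
$\sigma=\cot\theta$. Then $f'=1-\sigma+\theta(1+\sigma^2)$ and
$f''=2(1+\sigma^2)(1-\theta\sigma)$, so
\[
\tfrac12f^3\,(1/f)''=(f')^2-\tfrac12ff''
=(1-\sigma)^2+(1+\sigma^2)\bigl((1+\theta)(\theta+\theta\sigma)-2\bigr).
\]
The function $\theta+\theta\cot\theta$ is concave on $(0,\pi)$ and exceeds
$1.08$ at $\theta=0.9$ and at $\theta=2$. Since $1.9\cdot1.08>2$, the right side
is positive on $[0.9,2]$. \pfbox

A nonzero projection has norm at least $1$. Applying the theorem with
$K=\|\pi^+\|$, and then letting $K\to\infty$ in (b) and (c), we obtain:

\begin{cor}
If $(\|\pi^+\|+\frac12)\|h\|\le\kappa$, then the series $F^\pm(h)$ converge
absolutely and factor $e^h$. With any larger constant in place of $\kappa$, a
factorization need not exist.
\end{cor}

\begin{rema}{\em
The same proof gives the exact range for uniformization. Take $g=e^be^a$ in
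(\ref{Lambda}), and let $N(r_1,r_2,v)$ be the generating series of the norms of
the trihomogeneous components of $\Lambda$. If $KN(r_1,r_2,v)\le v$ for some
$v>0$, then the series $G^\pm$ converge absolutely and factor $e^be^a$ whenever
$\|\pi^+\|\le K$, $\|a\|\le r_1$ and $\|b\|\le r_2$. Otherwise a factorization
need not exist. To see this, use (\ref{Lambda}) in place of (\ref{fixed}). In
(b), take $\mathfrak f$ free on $a,b,c$, and let $\lambda$ send each component
of $\Lambda$ to $K$ times its norm. Let $\pi^+$ kill $at^n$, fix $bt^n$ and
$ct^n$, and send $ut^n$ to $\lambda(u)ct^n$ when $u$ has degree at least two.}
\end{rema}

\begin{prob}{\em
In the example of Theorem \ref{radius}(b), the summand $\g^+$ is an abelian
subalgebra, but $\g^-$ is only a subspace. What is the best radius when both
summands are subalgebras? Our results give only the lower bound $R(K)$.}
\end{prob}

\section{Applications to $\Z$-graded Lie algebras}

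Any expression obtained from $a$ and $b$ by finitely many projections and
substitutions into Lie series expands into words of bounded depth. By Theorem
\ref{denom}(b), no such expression gives $F^\pm$ or $G^\pm$ for all
decompositions. For subalgebras the depth can be reduced greatly. We write
$\g^{(0)}=\g$ and $\g^{(i+1)}=[\g^{(i)},\g^{(i)}]$.

\begin{prop}\label{fer}
Suppose that $\g^\pm$ are subalgebras, and let $d\ge0$. For $n<2^{d+1}$, the
terms $F_n^\pm$ and $G_n^\pm$ are given on $\g$ by linear combinations of words
of depth at most $d$. If each $\g^{(i)}$ is stable under $\pi^\pm$ and
$\g^{(d+1)}=0$, this holds for all $n$.
\end{prop}

\pf We complete with respect to the degree in $a,b$. For $g=e^{a+b}$ or
$g=e^be^a$, put
\[
h_1=\log(e^{-a}ge^{-b}),\qquad
h_{i+1}=\log\bigl(e^{-\pi^-h_i}e^{h_i}e^{-\pi^+h_i}\bigr).
\]
Then $h_1$ is a Lie series in $a,b$, and $h_{i+1}$ is a Lie series in
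$\pi^\pm h_i$, both without linear terms. So $h_i$ has depth at most $i-1$ and
no terms of degree less than $2^i$. Under the second hypothesis its terms lie in
$\g^{(i)}$. We have
\[
g=\bigl(e^ae^{\pi^-h_1}\cdots e^{\pi^-h_d}\bigr)\,e^{h_{d+1}}\,
\bigl(e^{\pi^+h_d}\cdots e^{\pi^+h_1}e^b\bigr).
\]
The logarithms of the outer factors have depth at most $d$, and their terms lie
in $\g^-$ and $\g^+$. Both assertions follow from the uniqueness of
factorization. \pfbox

We shall show that this is optimal, even among much more general formulas. Let
$V$ be a vector space and let $\p=V\otimes\F[\zeta,\zeta^{-1}]$, graded by the
powers of $\zeta$. Put
\[
\p^-=\bigoplus_{j<0}V\zeta^j,\qquad\p^+=\bigoplus_{j\ge0}V\zeta^j .
\]
Call a multilinear map $L:\p^q\to\p$, with $q\ge1$, {\it local} if for all
$v_1,\dots,v_q\in V$ there is a polynomial $f$ with coefficients in $\p$ such
that
\[
L(v_1\zeta^{j_1},\dots,v_q\zeta^{j_q})=f(j_1,\dots,j_q)\,\zeta^{j_1+\dots+j_q}
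\qquad\mbox{for all }j_1,\dots,j_q\in\Z .
\]
Multidifferential operators with Laurent polynomial coefficients are local, and
so are compositions of local maps.

A {\it generalized word} is formed from $a\in\p^-$ and $b\in\p^+$ by arbitrary
local maps and the projections $\pi^\pm$. Degree and depth are defined as
before. We say that $F_n^\pm$ or $G_n^\pm$ {\it has depth at most $d$ on $\p$}
if it agrees, for all $a$ and $b$, with a finite linear combination of
generalized words of degree $n$ and depth at most $d$. The combination may
depend on $\p$.

\begin{thm}[Solvability Criterion]\label{galois}
Suppose that $\p$ is a $\Z$-graded Lie algebra of the form above whose bracket
is local. For $d\ge0$ the following are equivalent:

(i) $\p^{(d+1)}=0$.

(ii) All the terms $F_n^\pm$ and $G_n^\pm$ have depth at most $d$ on $\p$.

(iii) For $n=2^{d+1}$, at least one of $F_n^-$, $F_n^+$, $G_n^-$, $G_n^+$ has
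depth at most $d$ on $\p$.
\end{thm}

Proposition \ref{fer} shows that (i) implies (ii), and (ii) clearly implies
(iii). For the remaining implication we construct an alternating sum that
annihilates every word of small depth, but extracts from the factors the
identity defining solvability.

Put $m=d+1$, $n=2^m$ and $I=\{1,\dots,n\}$. Let $\delta_1(p_1,p_2)=[p_1,p_2]$
and
\[
\delta_{i+1}(p_1,\dots,p_{2^{i+1}})=
[\delta_i(p_1,\dots,p_{2^i}),\,\delta_i(p_{2^i+1},\dots,p_{2^{i+1}})].
\]
The values of $\delta_m$ on $\p$ span $\p^{(m)}$.

Halve the interval $I$ repeatedly until pairs are reached. List the resulting
intervals as $T_1=I,T_2,\dots,T_{n-1}$ in order of nonincreasing size. Those of
size at least four are $T_1,\dots,T_q$, where $q=n/2-1$. Let $T_i'$ and $T_i''$
be the first and second halves of $T_i$. Let $\mathcal P_i$ be the partition of
$I$ obtained by halving $T_1,\dots,T_i$ in turn, so that $\mathcal P_0=\{I\}$.

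Let $u_0=(1,\dots,1)\in\Z^n$. For $i\ge1$, let $u_i$ equal $1$ on $T_i'$, $-1$
on $T_i''$ and $0$ elsewhere. For a vector $j$ and a nonempty set $S\subset I$,
write $j_S=\sum_{l\in S}j_l$. Let $\iota(S)$ be the largest $i$ with
$(u_i)_S\ne0$. The $u_i$ form an orthogonal basis of $\mathbb Q^n$, and
$u_0,\dots,u_i$ span the vectors that are constant on the blocks of
$\mathcal P_i$. Therefore
\begin{equation}\label{union}
\iota(S)\le i\iff S\mbox{ is a union of blocks of }\mathcal P_i .
\end{equation}
In particular, $\iota(S)=0$ only for $S=I$. If $\iota(S)=i\ge1$, then $S$
contains one of the two halves of $T_i$.

For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_q)\in\{0,\pm1\}^{q+1}$, set
$\varepsilon_i=1$ for $i>q$ and
\[
j(\varepsilon)=\sum_{i=0}^{n-1}\varepsilon_i(n+1)^iu_i .
\]
Since $|(u_i)_S|\le n$, the last nonzero term determines the sign of a subset
sum:
\begin{equation}\label{sign}
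\operatorname{sgn}j(\varepsilon)_S=
\varepsilon_{\iota(S)}\operatorname{sgn}(u_{\iota(S)})_S
\qquad\mbox{if }\varepsilon_{\iota(S)}\ne0 .
\end{equation}
Thus $j(\varepsilon)_l$ is always positive for odd $l$ and negative for even
$l$. For a function $f$ on $\{\pm1\}^{q+1}$, put
\[
\Delta f=\sum_{\varepsilon\in\{\pm1\}^{q+1}}
\varepsilon_0\cdots\varepsilon_q\,f(\varepsilon).
\]

\begin{lemma}\label{kill}
Let $\mathcal S$ be a family of nonempty subsets of $I$ such that no element of
$I$ lies in more than $d$ of them. If $\chi(\varepsilon)$ depends only on the
signs of $j(\varepsilon)_S$ for $S\in\mathcal S$, then $\Delta\chi=0$.
\end{lemma}

\pf Suppose that $\Delta\chi\ne0$. Then $\chi$ depends on each of
$\varepsilon_0,\dots,\varepsilon_q$. By (\ref{sign}), for each $i\le q$ there is
$S_i\in\mathcal S$ with $\iota(S_i)=i$. These sets are distinct, and $S_0=I$.
Start with the interval $I$. Whenever the current interval is $T_i$ with
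$i\le q$, pass to a half of it contained in $S_i$. After $m-1$ steps we reach a
pair that lies in $S_0$ and in $m-1$ further members of $\mathcal S$. This is
impossible, since $m=d+1$. \pfbox

Let $\m$ be the Lie algebra on generators $p_1,\dots,p_n$ in which every Lie
monomial with a repeated generator is zero. Then $\m=\bigoplus_S\m_S$, where
$\m_S$ is the space of multilinear Lie polynomials in the $p_l$ with $l\in S$.
For elements of $\m$, a subscript $S$ denotes the component in $\m_S$. Put
\[
b=p_1+p_3+\dots+p_{n-1},\qquad a=p_2+p_4+\dots+p_n ,
\]
and let $g=e^{a+b}$ or $g=e^be^a$. Put $\nu=\frac12$ in the first case and
$\nu=1$ in the second.

The signs of the numbers $j(\varepsilon)_S$ decompose $\m$ into three
subalgebras $\m^-$, $\m^0$ and $\m^+$. Accordingly there is a unique
factorization
\[
g=e^{x(\varepsilon)}e^{w(\varepsilon)}e^{y(\varepsilon)}.
\]
If $\varepsilon\in\{\pm1\}^{q+1}$, then $\m^0=0$.

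\begin{lemma}\label{extract}
We have $\Delta y_I=-\Delta x_I=\nu^{n/2}\,\delta_m(p_1,\dots,p_n)$.
\end{lemma}

\pf For $0\le i\le q$, write
$w^i=w(0,\dots,0,\varepsilon_{i+1},\dots,\varepsilon_q)$, where the displayed
$\varepsilon$'s are $\pm1$. At this point the sets with zero sum are exactly
those with $\iota(S)\le i$. Changing $\varepsilon_i$ from $0$ to $\pm1$ gives a
sign to the sets with $\iota(S)=i$ and changes no other sign.

For $i=0$ we have $\m^0=\m_I$, which is central. So $w^0$ is added to $y$ when
$\varepsilon_0$ becomes $1$, and to $x$ when $\varepsilon_0$ becomes $-1$. Hence
\begin{equation}\label{start}
\sum_{\varepsilon_0=\pm1}\varepsilon_0y_I
=-\sum_{\varepsilon_0=\pm1}\varepsilon_0x_I=w^0_I .
\end{equation}

Let $i\ge1$, and change $\varepsilon_i$ from $0$ to $\pm1$. Factor $e^{w^i}$
inside the old subalgebra $\m^0$ according to the new signs. The new $\m^\pm$
are subalgebras containing the old ones, so the outer factors can be absorbed
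into $e^x$ and $e^y$. By uniqueness, the middle factor is $e^{w^{i-1}}$. Thus
\begin{equation}\label{wall}
e^{w^i}=e^{x'}e^{w^{i-1}}e^{y'},
\end{equation}
where $x'$ and $y'$ have components only on sets with $\iota(S)=i$.

Fix a block $B$ of $\mathcal P_{i-1}$, and set $p_l=0$ for $l\notin B$ in
(\ref{wall}). If $B\ne T_i$, then by (\ref{union}) only the set $B$ survives,
and $w^{i-1}_B=w^i_B$. If $B=T_i$, the surviving sets are $T_i'$, $T_i''$ and
$T_i$. The first two have signs $\varepsilon_i$ and $-\varepsilon_i$. The
formula $C(u,v)=u+v+\frac12[u,v]+\cdots$ then gives
\[
w^{i-1}_{T_i}=w^i_{T_i}+\frac{\varepsilon_i}2\bigl[w^i_{T_i'},w^i_{T_i''}\bigr].
\]
Multiplying by $\varepsilon_i$ and summing over $\varepsilon_i=\pm1$ therefore
replaces $w^{i-1}_{T_i}$ by $[w^i_{T_i'},w^i_{T_i''}]$. The components on the
other blocks do not depend on $\varepsilon_i$.

Start from (\ref{start}) and sum over $\varepsilon_1,\dots,\varepsilon_q$ in
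turn. The result is the balanced bracket of the elements $w^q_B$, where $B$ runs
in order over the pairs $\{2l-1,2l\}$. To compute $w^q_B$, set the generators
other than $p=p_{2l-1}$ and $p'=p_{2l}$ equal to zero. Then $g$ becomes
\[
e^{p+p'}=e^{p'}e^{\frac12[p,p']}e^p\qquad\mbox{or}\qquad
e^pe^{p'}=e^{p'}e^{[p,p']}e^p .
\]
So $w^q_B=\nu[p_{2l-1},p_{2l}]$, and the lemma follows. \pfbox

\noindent{\it Proof of Theorem \ref{galois}:} \hspace{.2cm} Assume (iii) for
$F_n^+$ or $G_n^+$. For the other two terms, replace $y$ by $x$ in what follows.
Fix $v_1,\dots,v_n\in V$ and $\varepsilon\in\{\pm1\}^{q+1}$. Let $j\in\Z^n$ be
such that every $j_S$ has the sign of $j(\varepsilon)_S$. In the assumed
identity, substitute
\[
b=\sum_{l\ \mathrm{odd}}t_lv_l\zeta^{j_l},\qquad
a=\sum_{l\ \mathrm{even}}t_lv_l\zeta^{j_l}\qquad(t_l\in\F).
\]
Since $\F$ is infinite, we may compare the coefficients of $t_1\cdots t_n$.

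The homomorphism $\m\to\p[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$ given by
$p_l\mapsto t_lv_l\zeta^{j_l}$ respects the decompositions. So the coefficient
in $F_n^+$ or $G_n^+$ is the Lie polynomial $y_I(\varepsilon)$ evaluated at the
elements $v_l\zeta^{j_l}$.

The coefficient on the other side is a finite sum of terms. Each term is indexed
by a pair $\alpha$ consisting of a generalized word and an assignment of
$1,\dots,n$ to its letters. Each occurrence of a projection in the word is
applied to a set $S$ of indices, and no index lies in more than $d$ of these
sets. If the inner projections are deleted, the argument of this occurrence has
the form $f(j)\zeta^{j_S}$. Here $f$ is a polynomial with coefficients in $\p$
that does not depend on $\varepsilon$. Only finitely many powers of $\zeta$
occur in all these polynomials. Hence, once all $|j_S|$ are large enough, each
projection acts as the identity or as zero according to the sign of $j_S$. For
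such $j$ we obtain
\begin{equation}\label{poly}
y_I(\varepsilon)(v_1\zeta^{j_1},\dots,v_n\zeta^{j_n})
=\sum_\alpha\chi_\alpha(\varepsilon)f_\alpha(j)\,\zeta^{j_I}.
\end{equation}
The polynomials $f_\alpha$ are independent of $\varepsilon$, and each
$\chi_\alpha$ is a $\{0,1\}$-valued function satisfying the hypothesis of Lemma
\ref{kill}.

Because the bracket is local, both sides of (\ref{poly}) are polynomials in $j$
multiplied by $\zeta^{j_I}$. The vectors $j$ for which we have proved
(\ref{poly}) contain arbitrarily large cubes of lattice points, centered at
large multiples of $j(\varepsilon)$. So (\ref{poly}) holds for all $j\in\Z^n$,
for every $\varepsilon$. Now fix $j$ and apply $\Delta$. Lemmas \ref{kill} and
\ref{extract} give
\[
\delta_m(v_1\zeta^{j_1},\dots,v_n\zeta^{j_n})=0 .
\]
The $v_l$ and $j_l$ are arbitrary, so $\p^{(m)}=0$. \pfbox

Combining Theorem \ref{galois} with Proposition \ref{fer} gives:

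\begin{cor}\label{log}
If $\p$ is as in Theorem \ref{galois} and is not solvable, then the least depth
that gives any one of the series $F^\pm$, $G^\pm$ on $\p$ through degree $n$ is
exactly $\lfloor\log_2n\rfloor$.
\end{cor}

\begin{app} Loop algebras and affine Lie algebras.
{\em For any Lie algebra $\mathfrak l$, the bracket of
$\p=\mathfrak l\otimes\F[\zeta,\zeta^{-1}]$ is local, and
$\p^{(i)}=\mathfrak l^{(i)}\otimes\F[\zeta,\zeta^{-1}]$. So the series have
bounded depth exactly when $\mathfrak l$ is solvable. For $\mathfrak l\ne0$ the
least depth is then the derived length minus one.

An identity in brackets and projections on an affine Lie algebra
$\hat{\mathfrak l}$ descends to the loop algebra. Also, $\hat{\mathfrak l}$ is
solvable if $\mathfrak l$ is, so that Proposition \ref{fer} applies. Hence words
of bounded depth suffice on $\hat{\mathfrak l}$ if and only if $\mathfrak l$ is
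solvable.

For $\mathfrak l=\mathfrak{gl}_N(\mathbb C)$, the equation $e^h=e^{F^-}e^{F^+}$
is Birkhoff, or Wiener-Hopf, factorization near the identity, and the $\pi^\pm$
are Cauchy integrals. Explicit solutions are known for special classes of
matrices, such as triangular ones; see the survey \cite{KAMR}. For $N\ge2$,
Theorem \ref{galois} excludes every general solution that is a power series in
$h$ built from local operations and boundedly many nested Cauchy integrals. It
says nothing about formulas that have no such expansion at $h=0$.}
\end{app}

\begin{app} The Virasoro and Neveu-Schwarz algebras.
{\em Corollary 4.1 of \cite{BHL} concerns a $\Z$-graded Lie algebra and formal
series $g^+$ and $g^-$ supported in positive and negative degrees. It produces
the factorization
\[
e^{g^+}e^{g^-}=e^{\Psi^-}e^{\Psi^+}e^{\Psi^0}.
\]
Let $\pi_1$, $\pi_2$ and $\pi_3$ be the projections onto the negative, positive
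and zero degrees. Theorem \ref{closed} gives
\[
\Psi^-=\pi_1Z(g^+,g^-),\qquad\Psi^+=\pi_2Z(g^+,g^-),\qquad
\Psi^0=\pi_3Z(g^+,g^-),
\]
and Theorem \ref{trees} gives the coefficients. For the Virasoro algebra and for
Grassmann envelopes of the Neveu-Schwarz algebras, these are closed forms, to
all orders and including the central term, for the series used to describe the
sewing of spheres and superspheres.

These formulas cannot be replaced by ones of bounded depth. The Witt algebra,
with $[L_j,L_k]=(j-k)L_{j+k}$, has a local bracket and is perfect, so Corollary
\ref{log} applies to it. The series $\Psi^-$ is $G^-$, and the proof of Theorem
\ref{galois} used no input of degree zero. Moreover
$\pi_2=\zeta\pi^+\zeta^{-1}$ and $\pi_3=\pi^+-\pi_2$ have depth one. Hence
$\lfloor\log_2n\rfloor$ nested projections are necessary to give $\Psi^-$
through order $n$, and by Proposition \ref{fer} they are sufficient. For words
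in brackets and projections the same holds in the Virasoro algebra, which has
the Witt algebra as a graded quotient. It also holds in the Grassmann envelopes,
which contain the Virasoro algebra as a graded subalgebra.}
\end{app}

\end{document}
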